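\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}

\newcommand{\Ee}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\infspec}{{\rm inf\, spec\,}}

\begin{document}

\title{A short proof that the static and dynamic masses of a polaron agree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The effective mass of a polaron can be read off from its energy at small
total momentum, or from its binding energy in a wide, shallow potential
well. Lieb and Seiringer proved that the two prescriptions agree. We give a
shorter proof under the same assumptions on the model. Both inequalities
between the masses come from one fact, that inversion reverses the order of
positive operators. No momentum cutoff or dressed wave packet is needed, and
no regularity is required of the bounded potential.
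\end{abstract}

\section{Introduction}

An electron in a polar crystal drags a polarization cloud along with it and
becomes heavier as a result. To find out how heavy, one can set it in slow
motion and measure the cost in energy. One can also trap it in a well that
is much wider than the cloud and measure the binding energy. If the dressed
electron deserves to be called a particle, the two experiments must give the
same mass.

The motion of dressed particles in slowly varying potentials was studied in
\cite{TS,BCFFS}. The statement about energies is due to Lieb and Seiringer
\cite{LS}, for a class of models that includes Fr\"ohlich's polaron at every
coupling, and we know of no other proof of it. Their lower bound on the
energy has to cope with a dispersion relation that flattens at large
momentum. They cut momentum space in two, split the potential into its
positive and negative parts, estimate the cross terms by Schwarz's
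inequality, and tune two auxiliary parameters. For the upper bound they
superpose ground states of different momenta and compute the potential
energy in Fourier space, assuming that the potential has an integrable
Fourier transform.

We show here that these steps can be dispensed with. The assumed lower bound
on the dispersion relation is a function $T/(1+\delta T)$ of the
nonrelativistic kinetic energy $T$, and this function respects operator
inequalities. It can therefore be applied directly to the inequality that
defines the Schr\"odinger ground state energy, which gives the lower bound in
one line. The upper bound follows from the same principle, applied to product
vectors, and Fatou's lemma.

The theorem, its assumptions and its division into two inequalities are taken
from \cite{LS}, but no result of that paper is used. Our tools are classical.
The function $T/(1+\delta T)$ is the Yosida approximation of $T$ \cite{Yo} and
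a basic example in L\"owner's theory of operator monotone functions \cite{Lo}.
Turning an energy bound into a resolvent bound is the idea of the
Birman--Schwinger principle, which was used to study binding in a quantized
field in \cite{HSS}. The limit (\ref{overlap}) below is a resolvent analogue
of a semigroup computation of Dybalski and Spohn \cite[Section~3]{DS}.
Section~\ref{sec:end} contains an error estimate and some questions that are
left open.

\section{The Model and the Main Result}

Let $\F$ be the bosonic Fock space over $L^2(\R^d)$, with field energy
$H_f=\int\omega(k)a_k^\dagger a_k\,dk$ and field momentum
$P_f=\int k\,a_k^\dagger a_k\,dk$. A particle of bare mass $1/2$ coupled to
this field is described on $L^2(\R^d)\otimes\F$ by
$$
H=p_x^2+H_f+\int_{\R^d}\left(v(k)e^{-ikx}a_k^\dagger
+\overline{v(k)}e^{ikx}a_k\right)dk ,
$$
where $p_x=-i\nabla_x$. We take $H$ to be self-adjoint and bounded below.
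Fr\"ohlich's model is the case $d=3$, $\omega\equiv1$,
$v(k)\propto\sqrt\alpha/|k|$. At total momentum $P$ the Hamiltonian is the
operator
$$
H_P=(P-P_f)^2+H_f+\int_{\R^d}\left(v(k)a_k^\dagger+\overline{v(k)}a_k\right)dk
$$
on $\F$. With $E(P)=\infspec H_P$, the \emph{dynamic mass} $M$ is given by
\begin{equation}\label{dyn}
\frac1{2M}=\lim_{P\to0}\frac{E(P)-E(0)}{P^2}\,.
\end{equation}
The identity $H_P+H_{-P}=2H_0+2P^2$ gives $E(P)+E(-P)\le 2E(0)+2P^2$, so
$1/M\le2$. The value $M=\infty$ is allowed.

For a bounded, real, measurable function $V$, for $1/2\le m\le\infty$ and for
$\lambda>0$, put
$$
\Ee(m)=\infspec\left(\frac{p_x^2}{2m}+V(x)\right),\qquad
e_\lambda=\infspec\frac{H+\lambda^2V(\lambda x)-E(0)}{\lambda^2}\,.
$$
Call $V$ a \emph{well} if it vanishes at infinity and $\Ee(1/2)<0$. For a
well, $\Ee$ is strictly decreasing, since at each finite $m$ there is a ground
state and its kinetic energy is not zero. The \emph{static mass}
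$\widetilde M$ is then defined by
$\Ee(\widetilde M)=\lim_{\lambda\to0}e_\lambda$.

\begin{thm}\label{main}
Under Assumptions (1) and (2) below, $\lim_{\lambda\to0}e_\lambda=\Ee(M)$ for
every bounded $V$. In particular, for every well the static mass exists and
$$
\boxed{\,M=\widetilde M\,}
$$
\end{thm}

The assumptions are those of \cite{LS}:
\begin{enumerate}
\item[(1)] The limit (\ref{dyn}) exists, with $0<M\le\infty$, and for some
$C>0$ and all $P$
$$
E(P)-E(0)\ge\frac{P^2}{2M(1+CP^2)}\,.
$$
\item[(2)] For $P$ near $0$, the operator $H_P$ has a normalized ground state
$\Phi_P$, unique up to a phase and continuous in $P$.
\end{enumerate}

As in \cite{LS}, their validity for Fr\"ohlich's model is an input from the
spectral theory of $H_P$. Near $P=0$, the radial function $E(P)$ is a simple
eigenvalue, and both it and its eigenprojection are real analytic
\cite[Lemma~4.1]{DS}. This gives (2). Moreover, $E$ is non-decreasing in
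$|P|$, strictly so near $0$, and $E(P)-E(0)\le P^2/2M$ \cite[Theorem~1]{Po}.
Hence $M<\infty$. For small $r>0$, Taylor's formula gives
$E(P)-E(0)\ge(1-P^2/2r^2)P^2/2M$ for $|P|\le r$, and monotonicity gives
$E(P)-E(0)\ge r^2/4M$ for $|P|\ge r$. Thus (1) holds with $C=2/r^2$.

We prepare the proof with a change of variables. The Lee--Low--Pines unitary
$e^{ixP_f}$ \cite{LLP} commutes with $x$ and turns $H$ into $H_{p_x}$. After a
dilation of $x$ we therefore have
$$
e_\lambda=\infspec(K_\lambda+V),
$$
where $K_\lambda\ge0$ acts in momentum space as multiplication by the operator
$$
K_\lambda(p)=\lambda^{-2}\left(H_{\lambda p}-E(0)\right)
$$
on $\F$. We shall compare $K_\lambda$ with $T=p_x^2/2M$. Operators on
$L^2(\R^d)$ are extended to $L^2(\R^d)\otimes\F$ by the identity on $\F$.

The comparison rests on the following rule. If $K\ge0$ and $W$ are
self-adjoint, $W$ is bounded, $\delta>0$ and $\delta\|W\|<1$, then
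\begin{equation}\label{inv}
K\ge W\quad\Longleftrightarrow\quad
\frac1{1+\delta K}\le\frac1{1+\delta W}\,.
\end{equation}
To see this, let $A=1+\delta K$ and $B=1+\delta W$. The left side says that
$B^{1/2}A^{-1/2}$ is a contraction, and the right side says that its adjoint
$A^{-1/2}B^{1/2}$ is one.

In Section~\ref{sec:geq} we prove $\liminf e_\lambda\ge\Ee(M)$, and in
Section~\ref{sec:leq} we prove $\limsup e_\lambda\le\Ee(M)$. For a well these
are the two inequalities in the section titles.

\section{$M\ge\widetilde M$}\label{sec:geq}

If $M=\infty$, then $e_\lambda\ge\Ee(M)$ simply because $K_\lambda\ge0$.
Otherwise, let $\delta=2MC\lambda^2$ and $W=\Ee(M)-V$. Assumption (1) says
that $K_\lambda\ge T/(1+\delta T)$, and the definition of $\Ee(M)$ says that
$T\ge W$. For small $\lambda$, (\ref{inv}) thus gives
$$
K_\lambda\ge\frac1\delta\left(1-\frac1{1+\delta T}\right)
\ge\frac1\delta\left(1-\frac1{1+\delta W}\right)
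=W-\frac{\delta W^2}{1+\delta W}\,.
$$
Adding $V$, we obtain
\begin{equation}\label{lower}
e_\lambda\ge\Ee(M)-\frac{\delta\|W\|^2}{1-\delta\|W\|}=\Ee(M)-O(\lambda^2).
\end{equation}

\section{$M\le\widetilde M$}\label{sec:leq}

Take any $e<\limsup e_\lambda$, let $W=e-V$, and fix $\delta>0$ with
$\delta\|W\|<1$. Along a sequence $\lambda\to0$ we have $K_\lambda\ge W$. We
invert this by (\ref{inv}) and take the expectation in $f\otimes\Phi_0$, with
$f\in L^2(\R^d)$ arbitrary:
\begin{equation}\label{test}
\int_{\R^d}|\hat f(p)|^2
\left\langle\Phi_0\big|(1+\delta K_\lambda(p))^{-1}\Phi_0\right\rangle dp
\le\left\langle f\big|(1+\delta W)^{-1}f\right\rangle .
\end{equation}
For fixed $p$ and small $\lambda$, the positive operator
$(1+\delta K_\lambda(p))^{-1}$ has the eigenvector $\Phi_{\lambda p}$. Keeping
only its contribution, we find
\begin{equation}\label{overlap}
\left\langle\Phi_0\big|(1+\delta K_\lambda(p))^{-1}\Phi_0\right\rangle
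\ge\frac{|\langle\Phi_0|\Phi_{\lambda p}\rangle|^2}
{1+\delta\lambda^{-2}(E(\lambda p)-E(0))}
\longrightarrow\frac1{1+\delta p^2/2M}
\end{equation}
as $\lambda\to0$, by Assumption (2) and (\ref{dyn}). Fatou's lemma turns
(\ref{test}) into $(1+\delta T)^{-1}\le(1+\delta W)^{-1}$. By (\ref{inv}) this
means $T\ge W$, that is, $\Ee(M)\ge e$. Hence $\limsup e_\lambda\le\Ee(M)$,
and Theorem~\ref{main} is proved. \qed

\section{Remarks and Open Problems}\label{sec:end}

We close with two by-products of the argument and the questions they raise.

$\bullet$ The error in (\ref{lower}) is $O(\lambda^2)$, compared with
$O(\lambda)$ in \cite{LS}. For Fr\"ohlich's model the upper bound is equally
accurate. Analyticity gives $|\langle\Phi_0|\Phi_P\rangle|^2\ge1-cP^2$ near
$0$, and we may take $c$ so large that $1-cP^2\le0$ elsewhere. Since
$E(P)-E(0)\le P^2/2M$, the left side of (\ref{overlap}) is then, for all $p$,
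at least
$$
\frac{1-c\lambda^2p^2}{1+\delta p^2/2M}\ge
\frac1{1+\delta p^2/2M}-\frac{2Mc}{\delta}\,\lambda^2 .
$$
Now use (\ref{test}) with $W=e_\lambda-V$ and a fixed $\delta$ such that
$\delta\|W\|\le1/2$ for all small $\lambda$. For a suitable constant $c'$ it
gives
$$
\frac1{1+\delta T}\le\frac1{1+\delta W}+\frac{2Mc}{\delta}\,\lambda^2
\le\frac1{1+\delta(W-c'\lambda^2)}\,,
$$
so $T\ge W-c'\lambda^2$ by (\ref{inv}). Therefore
$e_\lambda=\Ee(M)+O(\lambda^2)$ for every bounded $V$. What is the coefficient
of $\lambda^2$, and how small must $\lambda$ be when $\alpha$ is large?

$\bullet$ Section~\ref{sec:leq} does not really need ground states. One may
replace $\Phi_0$ in (\ref{test}) by any unit vectors $\Psi_\lambda\in\F$ such
that
$$
\liminf_{\lambda\to0}
\left\langle\Psi_\lambda\big|(1+\delta K_\lambda(p))^{-1}\Psi_\lambda\right\rangle
\ge\frac1{1+\delta p^2/2M}
$$
for all $p$ and all $\delta>0$. This condition can thus take the place of
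Assumption (2). We have not verified it for massless fields, where ground
states can fail to exist, and it would be interesting to do so.

\end{document}
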